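\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{notation}{Notations}

\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\lt}{\leftthreetimes}

\title{A short proof of the cointeraction theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foissy proved that each of the two notions of induced sub-hypergraph gives rise to a pair of cointeracting bialgebras. We give a short proof, at the level of species, which treats both notions at once. It rests on one property of the partition into connected components: it is the finest partition that cuts no edge. The same argument applies to multi-complexes.

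We also give an elementary proof of Foissy's formulas for the values at $-1$ of three chromatic polynomials of hypergraphs. Two of these formulas require an amendment to the definition of acyclic orientations, as an example on five vertices shows.
\end{abstract}

\noindent\textbf{\textit{Keywords.}} Hypergraphs; double bialgebras; chromatic polynomials; acyclic orientations.

\noindent\textbf{\textit{AMS classification.}} 16T05 16T30 05C15 05C65

\tableofcontents

\section*{Introduction}

A hypergraph can be restricted to a set $I$ of vertices in two ways: one may keep the edges contained in $I$, or intersect all the edges with $I$. Fix one of them. A partition $\sigma$ of the vertices of $G$ then yields two hypergraphs: the contraction $G/\sigma$, where each block becomes a vertex, and the extraction $G|\sigma$, which is the disjoint union of the restrictions to the blocks. Call $\sigma$ admissible if these restrictions are all connected, and put
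\begin{align*}
\Delta(G)&=\sum_{V(G)=I\sqcup J}G_{|I}\otimes G_{|J},&
\delta(G)&=\sum_{\sigma\text{ admissible}}G/\sigma\otimes G|\sigma.
\end{align*}
The main theorem of Foissy's paper \cite[Section 1.3]{FoHyp} states that $\delta$ is a contraction-extraction coproduct in the sense of \cite{FoContr}, compatible with the disjoint union and with $\Delta$. Hypergraphs therefore carry two double bialgebra structures, both extending the one on graphs \cite{FoGraphs}.

The delicate point is coassociativity, as the two iterates of $\delta$ are subject to different connectedness conditions. In \cite{FoHyp}, these are compared in the last item of a four-part lemma, by lifting paths from a contraction and joining the pieces inside the blocks. Another item, with its own proof, describes the components of a contraction.

We avoid paths altogether. The partition $c(G)$ into connected components is the finest one that cuts no edge, and a partition coarser than $\sigma$ cuts an edge of $G$ exactly when it cuts an edge of $G/\sigma$. This gives at once, for admissible $\sigma$,
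\[\sigma\leq c(G)=c(G/\sigma),\]
which is our only lemma for this theorem (Lemma \ref{lem:key}). Applied to $G$, it gives the counit. Applied to a product, it gives multiplicativity. Applied to an extraction $G|\pi$, it gives coassociativity, because the two conditions to be compared turn out to concern one and the same partition. The whole verification (Theorem \ref{theo:main}) takes half a page, does not distinguish between the two restrictions, and applies unchanged to multi-complexes (Theorem \ref{theo:mc}).\\

The ingredients have antecedents. The formal rules for restrictions and contractions are those of Schmitt's hereditary species \cite{Schmitt}. Carlier \cite{Carlier} deduced a cointeraction from these rules, with no connectedness condition, and Cebrian and Forero \cite{CF} treated a connected variant over posets. Ebrahimi-Fard and Fl{\o}ystad \cite{EFF} obtained a different double bialgebra of hypergraphs by contracting sets of edges. The statement of Lemma \ref{lem:key} is essentially the third item of Foissy's lemma; what we add is the proof by minimality and the deduction of all the axioms from it. The closest idea is in Foissy's later work on boolean functions \cite{FoBool}, where the existence of $\delta$ depends on whether contractions preserve the number of components. The embedding of hypergraphs used there is, however, not compatible with $\delta$. A general framework for such double bialgebras, which also uses the partition into indecomposable factors, is developed in \cite{FoCTB}. Our proof needs none of these theories.\\

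The second section deals with the other theorem of \cite{FoHyp} on hypergraphs, which expresses the values at $-1$ of three chromatic polynomials in terms of acyclic orientations. Its original proof goes through the antipode, Takeuchi's formula, a bijection involving linear extensions, and a duality principle for Ehrhart polynomials. Following Stanley's method for graphs \cite{St73}, we sort the colourings themselves by the orientation they induce, and finish with a short induction (Theorem \ref{theo:ao}). Two of the three formulas fail with the definition of acyclic orientations printed in \cite{FoHyp} (Remark \ref{rk:counter}), so we prove them with an amended definition. The remaining one is proved as stated. Related formulas, using other kinds of orientations, are due to Benedetti and Bergeron \cite{BB} and to Aval, Karaboghossian and Tanasa \cite{AKT}.

\begin{notation}
\begin{enumerate}
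\item Vector spaces are over a field $\K$ of characteristic zero, and $[N]=\{1,\ldots,N\}$.
\item $\Pi[X]$ is the set of partitions of a finite set $X$. We write $\sigma\leq\pi$ if $\sigma$ is finer than $\pi$, so the least element $0_X$ is the partition into singletons. (In \cite{FoHyp}, partitions are seen as equivalences and ordered the other way.)
\item For $\sigma\in\Pi[X]$, let $p_\sigma:X\longrightarrow X/\sigma$ be the quotient map. Taking preimages identifies the poset $\Pi[X/\sigma]$ with $\{\pi\in\Pi[X]\mid\pi\geq\sigma\}$. Thus $0_{X/\sigma}=\sigma$ and $(X/\sigma)/\pi=X/\pi$.
\end{enumerate}
\end{notation}

\section{Double bialgebras of hypergraphs}

\subsection{Definitions}

We keep the conventions of \cite{FoHyp}.

\begin{defi}
A hypergraph $G$ on a finite set $X=V(G)$ is a set of subsets of $X$, called edges, which contains $\emptyset$ and all the singletons. The other edges are called nontrivial. The hypergraphs on $X$ form a basis of a vector space $\bfH[X]$.
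\begin{enumerate}
\item If $H$ is a hypergraph on a set $Y$ disjoint from $X$, the product $GH$ is the hypergraph on $X\sqcup Y$ whose edges are those of $G$ and those of $H$. The hypergraph on $\emptyset$ is the unit $1$.
\item For $\sigma\in\Pi[X]$, the contraction $G/\sigma$ is the hypergraph on $X/\sigma$ obtained by replacing each edge $e$ by $p_\sigma(e)$.
\item For $I\subseteq X$ and $\lt\in\{\subset,\cap\}$, the restriction $G_{|_\lt I}$ is the hypergraph on $I$ obtained by replacing each edge $e$ by
\begin{align*}
e_{|_\cap I}&=e\cap I,& e_{|_\subset I}&=\begin{cases}e&\text{if }e\subseteq I,\\ \emptyset&\text{otherwise.}\end{cases}
\end{align*}
\item For $\sigma\in\Pi[X]$, the extraction is $G|_\lt\sigma=\prod_{B\in\sigma}G_{|_\lt B}$.
\end{enumerate}
\end{defi}

In this section $\lt$ is fixed and omitted. The following rules hold edge by edge:
\begin{align}
(G_{|I})_{|J}&=G_{|J}\quad(J\subseteq I),&(G/\sigma)/\pi&=G/\pi\quad(\sigma\leq\pi),\label{r1}\\
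(GH)_{|I}&=G_{|I\cap X}H_{|I\cap Y},&(GH)/(\sigma\sqcup\tau)&=(G/\sigma)(H/\tau).\label{r2}
\end{align}
If $I$ is a union of blocks of $\sigma$, then $p_\sigma(e\cap I)=p_\sigma(e)\cap p_\sigma(I)$, and $e\subseteq I$ is equivalent to $p_\sigma(e)\subseteq p_\sigma(I)$. Hence, still writing $\sigma$ for the induced partition of $I$,
\begin{equation}\label{r3}
(G/\sigma)_{|p_\sigma(I)}=(G_{|I})/\sigma.
\end{equation}
Taking products over blocks in these rules gives, for $\sigma\leq\pi$,
\begin{align}\label{r4}
(G|\pi)|\sigma&=G|\sigma,&(G/\sigma)|\pi&=(G|\pi)/\sigma.
\end{align}

For $G$ on $X\sqcup Y$, put $\Delta_{X,Y}(G)=G_{|X}\otimes G_{|Y}$. The first halves of (\ref{r1}) and (\ref{r2}) say that $\Delta$ is coassociative and multiplicative, so the species $\bfH$ is a twisted bialgebra.

\subsection{Contraction-extraction coproducts}

A partition \emph{cuts} an edge if this edge meets at least two blocks. The connected components of $G$ are the blocks of the finest partition $c(G)$ that cuts no edge:
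\begin{equation}\label{r5}
c(G)\leq\pi\quad\Longleftrightarrow\quad\pi\text{ cuts no edge of }G.
\end{equation}
In particular, $G|c(G)=G$ and $c(GH)=c(G)\sqcup c(H)$.

\begin{defi}
A partition $\sigma\in\Pi[X]$ is admissible for a hypergraph $G$ on $X$ if $G_{|B}$ is connected for all $B\in\sigma$, that is, if $c(G|\sigma)=\sigma$. We put
\begin{align*}
\delta_\sigma(G)&=\begin{cases}G/\sigma\otimes G|\sigma&\text{if }c(G|\sigma)=\sigma,\\0&\text{otherwise,}\end{cases}&
\epsilon_\delta(G)&=\begin{cases}1&\text{if }c(G)=0_X,\\0&\text{otherwise.}\end{cases}
\end{align*}
\end{defi}

\begin{example}
Suppose that $X$ itself is the only nontrivial edge of $G$. For $\cap$, every partition is admissible. For $\subset$, only $0_X$ and $\{X\}$ are.
\end{example}

These maps clearly commute with relabellings of the vertices. Moreover $\epsilon_\delta$ is multiplicative, $\epsilon_\delta(1)=1$ and $\delta_\emptyset(1)=1\otimes1$. Here is Foissy's theorem, with the remaining axioms of \cite{FoContr} written out.

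\begin{theo}\label{theo:main}
For both restrictions, $\delta$ is a contraction-extraction coproduct on $\bfH$, compatible with the product and with $\Delta$. Explicitly, let $X$ and $Y$ be disjoint finite sets.
\begin{enumerate}
\item For $\sigma,\pi\in\Pi[X]$,
\[(\id\otimes\delta_\sigma)\circ\delta_\pi=\begin{cases}(\delta_\pi\otimes\id)\circ\delta_\sigma&\text{if }\sigma\leq\pi,\\0&\text{otherwise.}\end{cases}\]
\item The map $(\id\otimes\epsilon_\delta)\circ\delta_\sigma$ is $\id$ if $\sigma=0_X$ and $0$ otherwise, and
\[\sum_{\sigma\in\Pi[X]}(\epsilon_\delta\otimes\id)\circ\delta_\sigma=\id.\]
\item Let $G$ and $H$ be hypergraphs on $X$ and $Y$. Then $\delta_\pi(GH)=\delta_\sigma(G)\delta_\tau(H)$ if $\pi=\sigma\sqcup\tau$ with $\sigma\in\Pi[X]$ and $\tau\in\Pi[Y]$, and $\delta_\pi(GH)=0$ for all other $\pi$.
\item For $\sigma\in\Pi[X]$ and $\tau\in\Pi[Y]$,
\[(\Delta_{X/\sigma,Y/\tau}\otimes\id)\circ\delta_{\sigma\sqcup\tau}=m_{1,3,24}\circ(\delta_\sigma\otimes\delta_\tau)\circ\Delta_{X,Y},\]
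where $m_{1,3,24}(a_1\otimes a_2\otimes a_3\otimes a_4)=a_1\otimes a_3\otimes a_2a_4$.
\end{enumerate}
\end{theo}

The proof uses one lemma.

\begin{lemma}\label{lem:key}
If $\sigma$ is admissible for $G$, then $\sigma\leq c(G)=c(G/\sigma)$.
\end{lemma}

\begin{proof}
Every edge of $G|\sigma$ lies in an edge of $G$, so is not cut by $c(G)$. By (\ref{r5}), $\sigma=c(G|\sigma)\leq c(G)$. A partition $\pi\geq\sigma$ cuts $e$ exactly when it cuts $p_\sigma(e)$. So $c(G)$ and $c(G/\sigma)$ are both the finest $\pi\geq\sigma$ that cuts no edge of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
1. If $\delta_\sigma(G|\pi)\neq0$, the lemma gives $\sigma\leq c(G|\pi)\leq\pi$. This settles the second case, so let $\sigma\leq\pi$. As $(G|\pi)|\sigma=G|\sigma$, the partition $\sigma$ is admissible for both $G$ and $G|\pi$, or for neither. If for neither, both sides vanish on $G$. Otherwise, by (\ref{r4}) and the lemma applied to $G|\pi$,
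\[c\big((G/\sigma)|\pi\big)=c\big((G|\pi)/\sigma\big)=c(G|\pi).\]
If this partition is not $\pi$, both sides vanish again. If it is $\pi$, then by (\ref{r1}) and (\ref{r4}) both send $G$ to
\[G/\pi\otimes(G|\pi)/\sigma\otimes G|\sigma.\]

2. Let $\sigma$ be admissible, so that $c(G|\sigma)=\sigma$ and $c(G/\sigma)=c(G)$. Then $\epsilon_\delta(G|\sigma)=1$ exactly when $\sigma=0_X$, and $\epsilon_\delta(G/\sigma)=1$ exactly when $\sigma=c(G)$. These two partitions are admissible, and $G/0_X=G=G|c(G)$.

3. If $\pi$ is admissible for $GH$, the lemma gives $\pi\leq c(G)\sqcup c(H)$, so $\pi$ has the form $\sigma\sqcup\tau$. For any partition of this form, $(GH)|(\sigma\sqcup\tau)=(G|\sigma)(H|\tau)$. Hence $\sigma\sqcup\tau$ is admissible exactly when $\sigma$ and $\tau$ are, and (\ref{r2}) concludes.

4. Let $G$ be a hypergraph on $X\sqcup Y$. By (\ref{r1}), $G|(\sigma\sqcup\tau)=(G_{|X}|\sigma)(G_{|Y}|\tau)$. Hence both sides vanish on $G$ unless $\sigma$ is admissible for $G_{|X}$ and $\tau$ for $G_{|Y}$. In that case, by (\ref{r3}), both send $G$ to
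\[(G_{|X})/\sigma\otimes(G_{|Y})/\tau\otimes G|(\sigma\sqcup\tau).\qedhere\]
\end{proof}

Let $\calF[\bfH]$ be the algebra whose basis is the set of isomorphism classes of hypergraphs, with the coproducts $\Delta$ and $\delta$ of the introduction. The counit $\varepsilon_\Delta$ of $\Delta$ takes the coefficient of $1$.

\begin{cor}\label{cor:double}
For both restrictions, $\calF[\bfH]$ is a double bialgebra: it is a bialgebra for $\Delta$ and for $\delta$, and
\begin{align*}
(\Delta\otimes\id)\circ\delta&=m_{1,3,24}\circ(\delta\otimes\delta)\circ\Delta,&
(\varepsilon_\Delta\otimes\id)\circ\delta&=\varepsilon_\Delta(\cdot)1.
\end{align*}
\end{cor}

\begin{proof}
Sum the identities of the theorem. For the fourth one, note that choosing a partition of $V(G)$ and a subset of its blocks amounts to choosing a decomposition $V(G)=X\sqcup Y$ and a partition of each part. The last equality holds because $G/\sigma=1$ only for $G=1$.
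\end{proof}

\section{Polynomial invariants}

\subsection{Chromatic polynomials}

For a hypergraph $G$ and $N\geq0$, we count the maps $f:V(G)\longrightarrow[N]$ which, on every nontrivial edge:
\begin{itemize}
\item are not constant; their number is $P_\subset(G)(N)$.
\item are injective; their number is $P_\cap(G)(N)$.
\item reach their maximum only once; their number is $P_{\subset,\cap}(G)(N)$.
\end{itemize}
Each condition depends only on the relative order of the values of $f$. Sorting the maps by their image therefore writes each number as a finite sum $\sum_k a_k\binom{N}{k}$, with $a_k$ independent of $N$. These are the three chromatic polynomials of \cite[Section 2.1]{FoHyp}.

\subsection{Acyclic orientations}

A quasi-order $\preceq$ is a reflexive and transitive relation. Two elements are in the same class if $x\preceq y$ and $y\preceq x$. The classes form a poset $Q(\preceq)$, of cardinality $\cl(\preceq)$.

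\begin{defi}\label{defi:ao}
An acyclic orientation of $G$ is a quasi-order $\preceq$ on $V(G)$ such that:
\begin{enumerate}
\item[(a)] on each nontrivial edge, $\preceq$ is total and has at least two classes;
\item[(b)] if $x\preceq y$, there is a chain $x=x_0\preceq\cdots\preceq x_k=y$ in which any two consecutive terms share an edge.
\end{enumerate}
It is total if no edge contains two vertices of the same class, and 1-max if every nontrivial edge has only one greatest vertex.
\end{defi}

Condition (b) is where we depart from \cite{FoHyp}; see Remark \ref{rk:counter}.

\begin{theo}\label{theo:ao}
For any hypergraph $G$, with $\preceq$ running over its acyclic orientations,
\begin{align*}
P_\subset(G)(-1)&=\sum_{\preceq}(-1)^{\cl(\preceq)},\\
P_\cap(G)(-1)&=(-1)^{|V(G)|}\,\big|\{\preceq\text{ total}\}\big|,\\
P_{\subset,\cap}(G)(-1)&=\sum_{\preceq\text{ 1-max}}(-1)^{\cl(\preceq)}.
\end{align*}
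\end{theo}

We need a special case of Stanley's reciprocity for order polynomials \cite{St70}, which has a direct proof.

\begin{lemma}\label{lem:order}
Let $Q$ be a finite poset. The number $\Omega_Q(N)$ of strictly increasing maps $Q\longrightarrow[N]$ is a polynomial in $N\geq0$, and $\Omega_Q(-1)=(-1)^{|Q|}$.
\end{lemma}

\begin{proof}
It is a polynomial for the same reason as above, and $\Omega_\emptyset=1$. Let $Q\neq\emptyset$. The preimage of the top value is an arbitrary set $M$ of maximal elements, so $\Omega_Q(N+1)=\sum_M\Omega_{Q\setminus M}(N)$. Evaluating this polynomial identity at $-1$,
\[\sum_M\Omega_{Q\setminus M}(-1)=\Omega_Q(0)=0=\sum_M(-1)^{|Q\setminus M|}.\]
The terms with $M\neq\emptyset$ agree by induction, hence so do those with $M=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ao}]
Say that $f:V(G)\longrightarrow[N]$ induces an acyclic orientation $\preceq$ if
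\[x\preceq y\Longleftrightarrow f(x)\leq f(y)\qquad\text{whenever $x$ and $y$ share an edge.}\]
By (a), such an $f$ is counted by $P_\subset(G)(N)$. Conversely, each $f$ counted by $P_\subset(G)(N)$ induces exactly one acyclic orientation. Indeed, by (b) the only candidate is the transitive closure of the relation ``$x$ and $y$ share an edge and $f(x)\leq f(y)$'', and it is suitable because $f$ is weakly increasing for it.

The maps inducing a given $\preceq$ are those coming from a strictly increasing map on $Q(\preceq)$. The latter induce $\preceq$ because $\preceq$ is total on edges. Conversely, let $f$ induce $\preceq$, and let $x\preceq y$. Along the chain of (b), $f$ increases weakly, so $f(x)\leq f(y)$. If $f(x)=f(y)$, each step can be reversed, so $y\preceq x$.

Consequently,
\[P_\subset(G)=\sum_{\preceq}\Omega_{Q(\preceq)}.\]
Keeping only the total orientations gives $P_\cap(G)$, and keeping only the 1-max ones gives $P_{\subset,\cap}(G)$. Now apply Lemma \ref{lem:order}. For a total orientation $\cl(\preceq)=|V(G)|$, since a chain as in (b) between two vertices of a class stays in that class and is therefore constant.
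\end{proof}

\begin{remark}\label{rk:counter}
In \cite[Section 2.3]{FoHyp}, two conditions stand in place of (b):
\begin{enumerate}
\item[(b$'$)] if $x\prec y$, there is a chain as in (b) all of whose steps are strict;
\item[(b$''$)] any two vertices of the same class share an edge.
\end{enumerate}
Together they imply (b), and the converse holds when the classes are singletons. So the two definitions give the same total orientations, and the second formula of Theorem \ref{theo:ao} is exactly Foissy's. The other two formulas are false under (b$'$) and (b$''$).

To see this, let $G$ have five vertices and the two nontrivial edges $\{x,y,v\}$ and $\{z,t,v\}$. An orientation in the sense of Definition \ref{defi:ao} is a free choice of a total quasi-order on each edge, with $k,k'\geq2$ classes, and it has $k+k'-1$ classes. The numbers of choices on one edge are:
\[\begin{array}{|c||c|c|c|}
\hline &k=3&k=2,\ v\text{ alone in its class}&k=2,\ v\text{ not alone}\\
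\hline\hline \text{all}&6&2&4\\
\hline \text{1-max}&6&1&2\\
\hline\end{array}\]
Thus $P_\subset(G)(-1)=-(-6+2+4)^2=0$, in agreement with $P_\subset(G)(N)=N(N^2-1)^2$, and $P_{\subset,\cap}(G)(-1)=-(-6+1+2)^2=-9$.

Suppose that $v$ is not alone in its class, which contains $x$, say. Then $x$ is strictly comparable to $z$ or to $t$, and any chain between them passes through $v$, so (b$'$) fails. The other orientations satisfy (b$'$) and (b$''$). These conditions therefore delete the last column, and the two sums become $-16$ and $-25$. Imposing only (b$''$) in addition to (b) gives $16$ and $-5$, which are also incorrect.
\end{remark}

\subsection{Antipodes}

The formulas of \cite[Section 2.4]{FoHyp} for the two double bialgebras take the following form. For graphs, they reduce to the formula of Humpert and Martin \cite{HM}.

\begin{cor}
Let $S_\lt$ be the antipode of $\calF[\bfH]$ for the coproduct $\Delta$ attached to $\lt$. With $\sigma$ running over the partitions admissible for the corresponding restriction,
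\begin{align*}
S_\subset(G)&=\sum_\sigma\Bigg(\sum_{\preceq\text{ acyclic orientation of }G/\sigma}(-1)^{\cl(\preceq)}\Bigg)\,G|_\subset\sigma,\\
S_\cap(G)&=\sum_\sigma(-1)^{|\sigma|}\,\big|\{\text{total acyclic orientations of }G/\sigma\}\big|\;G|_\cap\sigma.
\end{align*}
\end{cor}

\begin{proof}
This is an instance of \cite[Corollary 2.3]{FoAnt}, which we prove for completeness. Let $*$ be the convolution attached to $\Delta$. A map is counted by $P_\lt(G)(N)$ exactly when the restrictions of $G$ to its fibres have no nontrivial edge, so $P_\lt(\cdot)(N)=\epsilon_\delta^{*N}$ for $N\geq0$. By polynomiality, $\mu=P_\lt(\cdot)(-1)$ is the inverse of $\epsilon_\delta$ for $*$. By Corollary \ref{cor:double}, $\lambda\longmapsto(\lambda\otimes\id)\circ\delta$ is a morphism of convolution algebras sending $\epsilon_\delta$ to $\id$. It thus sends $\mu$ to $S_\lt$, and Theorem \ref{theo:ao} gives $\mu$.
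\end{proof}

\section{Multi-complexes}

Multi-complexes are due to Iovanov and Jun \cite{IJ}; we use the version of \cite[Section 3]{FoHyp}. There, the edges $\emptyset$ and $\{x\}$ and their order relations are prescribed by the axioms, so we leave them out.

\begin{defi}
A multi-complex $C$ on $X$ is a finite poset of edges, each labelled by a multiset of at least two elements of $X$, such that the labels increase weakly for inclusion. It is considered up to isomorphisms of posets preserving the labels.
\end{defi}

The product is the disjoint union. The restriction $C_{|I}$ is the subposet of edges with support in $I$. The contraction $C/\sigma$ has the same poset as $C$, with $p_\sigma$ applied to the labels and multiplicities kept. A partition cuts an edge if it cuts its support. We then define $C|\sigma$, $\Delta$, $c(C)$, $\delta_\sigma$ and $\epsilon_\delta$ as in Section 1, and recover the theorem of \cite[Section 3.2]{FoHyp}.

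\begin{theo}\label{theo:mc}
Theorem \ref{theo:main} and Corollary \ref{cor:double} hold for multi-complexes.
\end{theo}

\begin{proof}
In each of (\ref{r1})--(\ref{r3}), the two sides keep the same edges, with the same labels and the induced order, and (\ref{r4}) follows. Property (\ref{r5}) is the definition of $c(C)$. Every edge of $C|\sigma$ is an edge of $C$, and $C/0_X=C=C|c(C)$. The proofs of Lemma \ref{lem:key}, Theorem \ref{theo:main} and Corollary \ref{cor:double} now apply word for word.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKT} J.-C. Aval, T. Karaboghossian and A. Tanasa, \emph{The Hopf monoid of hypergraphs and its sub-monoids: basic invariant and reciprocity theorem}, Electron. J. Combin. \textbf{27} (2020), no. 1, P1.34.

\bibitem{BB} C. Benedetti and N. Bergeron, \emph{Cancelation free formula for the antipode of linearized Hopf monoid}, arXiv:1611.01657.

\bibitem{Carlier} L. Carlier, \emph{Hereditary species as monoidal decomposition spaces, comodule bialgebras, and operadic categories}, arXiv:1903.07964.

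\bibitem{CF} A. Cebrian and W. Forero, \emph{Directed hereditary species and decomposition spaces}, arXiv:2211.07721.

\bibitem{EFF} K. Ebrahimi-Fard and G. Fl{\o}ystad, \emph{Eight times four bialgebras of hypergraphs, cointeractions, and chromatic polynomials}, arXiv:2212.03501.

\bibitem{FoGraphs} L. Foissy, \emph{Chromatic polynomials and bialgebras of graphs}, arXiv:1611.04303.

\bibitem{FoAnt} L. Foissy, \emph{Bialgebras in cointeraction, the antipode and the eulerian idempotent}, arXiv:2201.11974.

\bibitem{FoContr} L. Foissy, \emph{Contractions and extractions on twisted bialgebras and coloured Fock functors}, arXiv:2301.09447.

\bibitem{FoHyp} L. Foissy, \emph{Hopf algebraic structures on hypergraphs and multi-complexes}, arXiv:2304.00810.

\bibitem{FoBool} L. Foissy, \emph{Bialgebraic structures on boolean functions}, arXiv:2601.13773.

\bibitem{FoCTB} L. Foissy, \emph{Combinatorial twisted bialgebras and combinatorial twisted double bialgebras}, arXiv:2610.06256.

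\bibitem{HM} B. Humpert and J. L. Martin, \emph{The incidence Hopf algebra of graphs}, arXiv:1012.4786.

\bibitem{IJ} M. Iovanov and J. Jun, \emph{On the Hopf algebra of multi-complexes}, J. Algebraic Combin. \textbf{56} (2022).

\bibitem{Schmitt} W. R. Schmitt, \emph{Hopf algebras of combinatorial structures}, Canad. J. Math. \textbf{45} (1993), 412--428.

\bibitem{St70} R. P. Stanley, \emph{A chromatic-like polynomial for ordered sets}, Proc. Second Chapel Hill Conf. on Combinatorial Mathematics and its Applications, 1970, 421--427.

\bibitem{St73} R. P. Stanley, \emph{Acyclic orientations of graphs}, Discrete Math. \textbf{5} (1973), 171--178.

\end{thebibliography}

\end{document}
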